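\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\base}{base}
\DeclareMathOperator{\sign}{sign}

\title{Succinct Encodings for Point Configurations\\ with Doubly Logarithmic Query Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The order type of a planar point set records the orientation of each of its
triples. Abstract order types play the same role for pseudoline arrangements.
Cardinal, Chan, Iacono, Langerman, and Ooms encoded abstract order types in
$O(n^2)$ bits, and realizable ones in $o(n^2)$ bits, so that an orientation can
be retrieved in $O(\log n/\log\log n)$ time on a word-RAM. We reduce the query
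time to $O(\log\log n)$ and shorten the encodings as well. For abstract order
types, our length is within a factor $1+o(1)$ of the information-theoretic
minimum. For realizable order types it is $O(n^2(\log\log n)^2/\log n)$, a bound
previously attained only with logarithmic query time. Both encodings allow
degenerate inputs and are computed deterministically in $O(n^2)$ time. For point
sets in $\mathbb{R}^d$ we obtain the same query time with
$O(n^d(\log\log n)^d/\log^{d-1}n)$ bits, which saves a factor
$(\log n/\log\log n)^{d-2}$ in space.
\end{abstract}

\section{Introduction}

This paper is about the following question.
\begin{quotation}
If an order type is stored in as few bits as possible, how long does it take to
read off one orientation?
\end{quotation}

The \emph{order type} of points $p_1,\dots,p_n$ in the plane is the map $\chi$
that sends $(a,b,c)$ to the sign of the determinant with rows $(1,p_a)$,
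$(1,p_b)$, $(1,p_c)$. More generally, the signs of the maximal minors of $n$
vectors in $\mathbb{R}^{d+1}$ form a \emph{realizable chirotope} of rank $d+1$.
This covers point sets in $\mathbb{R}^d$. Sign maps that are only required to
satisfy the chirotope axioms~\cite{BLSWZ} are called \emph{abstract}. Those of
rank three are the \emph{abstract order types}, and they correspond to
pseudoline arrangements.

There are $2^{\Theta(n^2)}$ abstract order types~\cite{BLSWZ,Fe97}, of which
$2^{\Theta(n\log n)}$ are realizable~\cite{Al86,GP86}. Coordinates make a poor
encoding, since they may need exponentially many bits~\cite{GPS89}. Tabulating
the order of the crossings along every pseudoline gives constant query time,
but takes $\Theta(n^2\log n)$ bits. The encodings of Felsner~\cite{Fe97} and of
Felsner and Valtr~\cite{FV11} take $O(n^2)$ bits, but are not known to support
fast queries.

Cardinal, Chan, Iacono, Langerman, and Ooms~\cite{CCILO} were the first to
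combine quadratic or subquadratic length with fast queries. To our knowledge,
their bounds have not been improved for general inputs. For the special case of
the signs of the sums $x_i+y_j+z_k$, Cabello et al.~\cite{CCILMO} achieve
$\tilde O(n^{3/2})$ bits and constant query time.

\subsection*{Our Results}

Let $N(n)$ be the number of abstract order types of size $n$. Logarithms are
binary and the dimension $d$ is fixed. Every encoding in the last column below
answers queries in $O(\log\log n)$ worst-case time, and none assumes general
position.

\begin{center}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|ll|l}
 & Bits in \cite{CCILO} & Query time in \cite{CCILO} & Bits here\\ \hline
Abstract, planar & $O(n^2)$ & $O(\log n/\log\log n)$ & $(1+o(1))\log N(n)$\\
Realizable, planar & $O(n^2(\log\log n)^2/\log n)$ & $O(\log n)$ & $O(n^2(\log\log n)^2/\log n)$\\
 & $O(n^2/\log^{1-\varepsilon}n)$ & $O(\log n/\log\log n)$ & \\
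Realizable, $d\ge3$ & $O(n^d(\log\log n)^2/\log n)$ & $O(\log n/\log\log n)$ & $O(n^d(\log\log n)^d/\log^{d-1}n)$\\
Abstract, $d\ge 3$ & & & $O(n^d)$
\end{tabular}
\end{center}

Section~\ref{sec:wiring} contains the main construction, which gives query time
$O(q)$ with $O(n^2(1+2^{-q}\log n))$ bits for every $q\ge1$.
Section~\ref{sec:succinct} makes the leading constant of the length optimal.
Section~\ref{sec:real} treats realizable inputs and higher dimensions.

We keep the overall plan of~\cite{CCILO}: follow the crossing of two query
pseudolines down a hierarchy of cells, describe cell boundaries only coarsely,
list the pairs for which the coarse description is ambiguous, and finish with
shared lookup tables. In that paper, the coarse description of a pseudoline must
fit in a word, which restricts each cell to polylogarithmically many children.
Our main observation is that the number of \emph{distinct} descriptions in a
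cell is only polynomial in their length. A cell with $m$ pseudolines can
therefore have $m^{\Omega(1)}$ children and still afford a lookup table of its
own.

Several other ingredients are borrowed. We cut cells by a shifting argument in
the manner of Baker~\cite{Ba94}, and we count them by charging to vertices, as
Chazelle does~\cite{Ch93}. Redrawing disjoint regions independently, which we use
to bound the length of our encoding, is a known way of proving lower bounds on
the number of arrangements~\cite{CDFS24}.

\section{Encoding Order Types via Wiring Diagrams}\label{sec:wiring}

We use the model of~\cite{CCILO}: a word-RAM with words of $w\ge\log n$ bits and
the usual arithmetic and bitwise operations. The query algorithm knows $n$.

\begin{definition}
An \emph{$(S,Q)$-encoding} for a class of maps $[n]^k\to\{-,0,+\}$ assigns to
each map a string of at most $S$ bits, from which a fixed algorithm computes any
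requested value of the map in time $Q$.
\end{definition}

All lookup tables count towards $S$. This section proves the following.

\begin{theorem}\label{thm:tradeoff}
For every $q\ge1$, abstract order types have an
$(O(n^2(1+2^{-q}\log n)),O(q))$-encoding. In particular, they have an
$(O(n^2),O(\log\log n))$-encoding.
\end{theorem}

\begin{theorem}\label{thm:pre}
These encodings can be computed deterministically in $O(n^2)$ time, either from a
wiring diagram or, in the real-RAM model, from $n$ points in the plane.
\end{theorem}

\paragraph*{Wiring Diagrams}
An \emph{arrangement} consists of $n$ graphs of continuous functions, any two of
which have exactly one common point, where they cross. The curves are numbered
from top to bottom at the far left. Let $\rk_b(a)$ be the number of vertices on
$b$ strictly to the left of $a\cap b$. The order type of the arrangement is the
alternating map given by
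\begin{equation}\label{eq:chi}
\chi(a,b,c)=\sign\bigl(\rk_b(a)-\rk_b(c)\bigr)\qquad(a<b<c).
\end{equation}
It determines the order of the crossings along each curve, ties included. Every
abstract order type has this form once loops and repeated parallel elements are
removed and the remaining elements are relabeled and
reoriented~\cite[Chapter~6]{BLSWZ}. We record these changes in $O(n\log n)$ bits.
It then suffices to compute $\rk_b(a)$ from $a$ and $b$.

In a left-to-right sweep, each vertex reverses a block of consecutive curves.
This sequence of reversals is the \emph{wiring diagram}. Replace each reversal of
$k$ curves by $\binom k2$ consecutive swaps of neighbors, and draw the result $W$
as follows. The curves, now called \emph{wires}, run along horizontal
\emph{tracks} at heights $\frac12,\frac32,\dots,n-\frac12$. The $j$th swap
exchanges the wires on two tracks $y\pm\frac12$ by means of two straight segments
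over $[j-\frac14,j+\frac14]$. These meet in the \emph{crossing} $(j,y)$.

The words \emph{vertex} and \emph{rank} always refer to the original arrangement.
Along a wire $b$ of $W$, the crossings that come from one vertex are consecutive,
so $\rk_b$ increases by $0$ or $1$ from each crossing to the next.

A \emph{cell} is an axis-parallel rectangle with corners in the grid
$(\mathbb{Z}+\frac12)\times(\mathbb{Z}+\frac14)$. No wire passes through a grid
point, and no crossing lies on the boundary of a cell. A \emph{port} of a cell is
a point where a wire meets its boundary. A \emph{strand} is a connected component
of the intersection of a wire with the cell. Each strand has two ports, and one
wire may contribute several strands. A vertical side has one port per track. A
horizontal side at height $y+\frac14$ has two ports for each crossing of height
$y$ in its $x$-range, and no others.

Each cell numbers its strands, and we call these numbers \emph{local names}. If a
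strand $\beta$ of a wire $b$ contains a crossing, $\base(\beta)$ denotes the value
of $\rk_b$ at its first crossing.

\paragraph*{Idea}
We cut a cell with $m$ strands into children with about $m^{11/12}$ strands each.
Given two strands that cross in the cell, we find the child containing the
crossing in constant time, using polynomially fewer than $m^2$ bits. After
$O(\log\log n)$ such steps the cell has constant size. The rank is the sum of
offsets collected on the way down.

\begin{lemma}\label{lem:cut}
Let $1\le h\le m$ be integers. A cell with at most $m$ strands and with $X$
crossings can be cut into at most $4m/h+2X/h^2$ cells with at most $2h$ strands
each.
\end{lemma}

\begin{proof}
Let the horizontal sides have heights $y_0+\frac14$ and $y_1+\frac14$. Each track
starts a strand on the left side, so $y_1-y_0\le m$. Among the integers $y$ with
$y_0<y<y_1$, choose a residue class modulo $h$ whose heights carry at most $X/h$
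crossings of the cell. Cut at $y+\frac14$ for every $y$ in this class. This gives
at most $m/h+2$ strips, each with at most $h$ tracks.

Let each strip \emph{mark} the crossings that create ports on its top or bottom
side. The new cuts account for at most $2X/h$ marks. The two original sides have
at most $2m$ ports, so they account for at most $m$ marks. Cut each strip
vertically just after every $h$th crossing that it marks. The number of resulting
cells is at most
\[
\frac mh+2+\frac{2X/h+m}{h}\le\frac{4m}h+\frac{2X}{h^2}.
\]
Each has at most $2h$ ports on its vertical sides and at most $2h$ on its
horizontal sides, hence at most $2h$ strands.
\end{proof}

\paragraph*{Intersection Location}
We first bound the number of ways in which wires can split a point set. This is a
standard VC-dimension argument.

\begin{lemma}\label{lem:vc}
If $P$ is a set of $s$ grid points, there are $O(s^2)$ distinct sets of the form
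$\{p\in P: p\text{ lies below }a\}$, where $a$ is a wire.
\end{lemma}

\begin{proof}
Two points on a vertical line are not shattered by these sets. Let $p_1,p_2,p_3$
have increasing abscissae. A wire passing above only $p_2$ and a wire passing above
only $p_1$ and $p_3$ would cross twice. So no three points are shattered, and the
Sauer--Shelah lemma~\cite{Sa72} bounds the number of sets by $1+s+\binom s2$.
\end{proof}

When a cell is cut, each of its strands breaks into strands of the children. We
call these its \emph{pieces}.

\begin{lemma}\label{lem:locate}
Let a cell with at most $m$ strands be cut as in Lemma~\ref{lem:cut}, with
$m^{11/12}\le h\le m$. There are $O(m^{13/12})$ pieces. Moreover, there is a
structure of $O(m^{23/12}\log m)$ bits that, given two strands $\alpha,\beta$
that cross in the cell, returns in constant time the piece of $\beta$ containing
their crossing.
\end{lemma}

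\begin{proof}
Put $r=m/h\le m^{1/12}$. Since $X\le m^2/2$, there are $O(r^2)$ children. Together
they have $O(r^2h)=O(m^{13/12})$ ports and strands.

Let $g=\lceil m^{3/4}\rceil$. Divide every side of every child, at grid points,
into segments with at most $g$ ports each. We call these segments \emph{gates}.
Dividing greedily gives
\[
s=O(r^2+m^{13/12}/g)=O(m^{1/3})
\]
gates. For each port $p$ of a child, fix an endpoint $p^*$ of the gate of that
child which contains $p$. The \emph{type} of a strand of the parent is the set of
gate endpoints that lie below its whole wire. By Lemma~\ref{lem:vc} there are
$O(m^{2/3})$ types. We number them and store the type number of each strand.

Call an ordered pair of crossing strands \emph{ambiguous} if their wires meet a
common gate. A gate meets at most $g$ wires, and two wires cross only once. Hence
there are at most $sg^2=O(m^{11/6})$ ambiguous pairs.

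Suppose that $(\alpha,\beta)$ is not ambiguous, and let $a,b$ be the two wires.
Consider a piece of $\beta$ with ports $p_1,p_2$. As $a$ and $b$ cross exactly
once, this piece contains their crossing if and only if $p_1$ and $p_2$ lie on
opposite sides of $a$. The gates of $p_1$ and $p_2$ meet $b$, so they avoid $a$.
Thus $p_i$ and $p_i^*$ lie on the same side of $a$. It follows that the piece
contains the crossing if and only if exactly one of $p_1^*,p_2^*$ belongs to the
type of $\alpha$. The answer therefore depends only on $\beta$ and the type of
$\alpha$. We store these answers in a table with $O(m^{5/3})$ entries.

For the ambiguous pairs, consider an array of $m^2$ entries that holds their
answers and is blank elsewhere. Divide it into blocks of $\lceil m^{1/12}\rceil$
entries. Store the blocks that are not entirely blank, and one pointer, possibly
null, for every block. This takes
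$O(m^{11/6+1/12}+m^{2-1/12})=O(m^{23/12})$ entries.

A query reads this array first and turns to the table of types if it finds a
blank. All entries have $O(\log m)$ bits.
\end{proof}

\paragraph*{Encoding}
Let $t_0$ be a large constant and let $t$ be an integer with $t_0\le t\le n/2$.
Level $0$ of the hierarchy is a single cell containing all crossings, with
$m_0=n$ strands. To obtain level $i+1$, apply Lemma~\ref{lem:cut} to every cell of
level $i$, with $m=m_i$ and
\[
h=h_i=\max\{t,\lceil m_i^{11/12}\rceil\},\qquad m_{i+1}=2h_i .
\]
Stop after the first step in which $h_i=t$. The cells of the final level $\ell$
are the \emph{leaves}. Since $t_0$ is large, every step but the last satisfies
$m_{i+1}\le m_i^{12/13}\le m_i/16$. The last satisfies $m_\ell=2t\le m_{\ell-1}$.
Hence
\[
\ell=O\left(1+\log\frac{\log n}{\log t}\right).
\]

Each internal cell stores the structure of Lemma~\ref{lem:locate}. For each piece
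$\beta'$ of each strand $\beta$, it also stores a pointer to the child containing
$\beta'$ and the local name of $\beta'$ there. If $\beta'$ contains a crossing,
the cell stores the offset $\base(\beta')-\base(\beta)$ as well. At level $i$ a
strand has fewer than $m_i$ crossings, so this offset lies between $0$ and $m_i$.

Each leaf stores a \emph{record}, whose contents depend on the application. Cells
are written in depth-first order, and pointers are relative to the position of
the parent. The internal cells of each level are padded to a common layout, which
is described in a header of $O(\ell\log n)$ bits.

\begin{lemma}\label{lem:hier}
The hierarchy has $O(n^2/t^2)$ leaves, each with at most $2t$ strands. If every
record has $O(t^3)$ bits, the hierarchy takes $O(n^2/t^{1/13})$ bits in addition
to the records. Given wires $a\ne b$, we can find in $O(\ell)$ time the record of
the leaf containing their crossing, the local names of the strands
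$\alpha\subseteq a$ and $\beta\subseteq b$ that cross there, and $\base(\beta)$.
\end{lemma}

The next two paragraphs prove this lemma.

\paragraph*{Space Complexity}
Let $K_i$ be the number of cells of level $i$. These cells contain $\binom n2$
crossings in total, so Lemma~\ref{lem:cut} gives
$K_{i+1}\le4m_iK_i/h_i+n^2/h_i^2$. Equivalently,
\[
K_{i+1}m_{i+1}^2\le 8\,\frac{m_{i+1}}{m_i}\,K_im_i^2+4n^2 .
\]
By induction $K_im_i^2\le8n^2$ for $i<\ell$, and then $K_\ell m_\ell^2\le68n^2$.

The same calculation, started at a cell of level $i$, shows that this cell has
$O(m_i^2/m_j^2)$ descendants at level $j$. Its subtree thus occupies $O(m_i^3)$
bits, and $O(\log m_i)$ bits suffice for its relative pointers. By
Lemma~\ref{lem:locate}, the internal cells take
\begin{equation}\label{eq:sum}
\sum_{i<\ell}O\bigl(K_i\,m_i^{23/12}\log m_i\bigr)
=O\Bigl(n^2\sum_{i<\ell}\frac{\log m_i}{m_i^{1/12}}\Bigr)
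=O\Bigl(\frac{n^2}{t^{1/13}}\Bigr)
\end{equation}
bits, because the $m_i$ in the sum decrease geometrically and are at least $2t$.

\paragraph*{Correctness and Query Complexity}
We maintain a cell containing the crossing of $a$ and $b$, the two strands
$\alpha,\beta$ that cross in it, and $\base(\beta)$. At the root, the strands are
$a$ and $b$ and the base is $0$. At an internal cell, we apply
Lemma~\ref{lem:locate} to $(\alpha,\beta)$ and to $(\beta,\alpha)$. The two pieces
returned both contain the crossing, so they lie in the same child. We move to
that child, read the new local names, and add the offset to the base. Each step
takes constant time. This proves Lemma~\ref{lem:hier}.

Define the \emph{answer table} of a leaf by
$A[\alpha,\beta]=\rk_b(a)-\base(\beta)$, for crossing strands $\alpha\subseteq a$
and $\beta\subseteq b$. It has $O(t^2\log t)$ bits. With these tables as records,
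the whole encoding has $O(n^2\log t)$ bits and yields any rank in $O(\ell)$ time.
By~\eqref{eq:chi}, two ranks give an orientation. The choice
$t=\max\{t_0,\lceil n^{2^{-q}}\rceil\}$ proves Theorem~\ref{thm:tradeoff}.

\paragraph*{Preprocessing Time}
Reading every crossing at every level would be too slow, so an internal cell
inspects only a small part of its crossings.

\begin{proof}[Proof of Theorem~\ref{thm:pre}]
Given points, we build the dual line arrangement in $O(n^2)$ time~\cite{EOS86} and
sort its vertices topologically to get a wiring diagram. In $O(n^2)$ further time
we compute $W$, the sorted array of the crossings of each height, the list of
crossings along each wire, and an $n\times n$ array giving the crossing and the
ranks of each pair of wires.

A cell $\Delta$ with parameter $m$ receives two things from its parent. For each
of its $O(m)$ heights $y_0,\dots,y_1$, it receives the interval of the sorted array
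that falls in its $x$-range. It also receives its ports, each with its wire and the
preceding crossing on that wire.

The interval lengths determine the horizontal cuts. Sorting the $O(m^{13/12})$
marked crossings determines the vertical cuts. The intervals have length $O(m^2)$,
so a binary search in one of them takes $O(\log m)$ time. Two such searches find
the wire on a given track at a given grid abscissa, together with its preceding
crossing: take the latest earlier crossing at the two adjacent heights, or use the
left side of $\Delta$ if there is none. We thus obtain the data for all children
in $O(m^{13/12}\log m)$ time. Sorting their ports by wire and abscissa gives the
pieces and their offsets.

To compute the types, we find the wires on all tracks of $\Delta$ at the abscissa
of each gate endpoint. A wire that meets $\Delta$ but is outside it at this
abscissa lies above or below $\Delta$, according to whether an adjacent port on
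the wire is on the top or the bottom side. This takes $O(m^{4/3}\log m)$ time.
Testing every type against every piece fills the table in $O(m^{7/4})$ time. We
enumerate the ambiguous pairs gate by gate, look up their crossings, and locate
these among the pieces by binary search.

In all, the cell takes $O(m^{23/12}\log m)$ time. By~\eqref{eq:sum}, the hierarchy
is built in $O(n^2)$ time for every $t$. Each leaf then lists its crossings from
its intervals and fills its answer table in $O(t^2)$ time.
\end{proof}

\section{Optimal Leading Constant}\label{sec:succinct}

From now on, $N(n)$ denotes the number of maps~\eqref{eq:chi} that come from
arrangements of $n$ curves. Let $B(n)$ count those that come from \emph{simple}
arrangements, in which no three curves are concurrent. Both functions are
nondecreasing. Other conventions on labels and orientations change their
logarithms by only $O(n\log n)$. Whatever its query time, an encoding needs at
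least $\log N(n)-1$ bits on some input, and at least $\log B(n)-1$ bits on some
simple input.

\begin{theorem}\label{thm:succinct}
Abstract order types have a $(\log N(n)+o(n^2),O(\log\log n))$-encoding. Those of
simple arrangements have a $(\log B(n)+o(n^2),O(\log\log n))$-encoding. Both can
be computed deterministically in $O(n^2)$ time from a wiring diagram.
\end{theorem}

The proof does not need the values of $N(n)$ and $B(n)$, whose leading constants
are unknown. For large $n$ we have $0.2721\,n^2\le\log B(n)\le0.6496\,n^2$
\cite{CDFS24,Da25}, so the second encoding has fewer than $0.65\,n^2$ bits.

\paragraph*{Fillings}
We use Lemma~\ref{lem:hier} with $t=\lfloor(\log n)^{1/3}\rfloor$. The
\emph{pattern} $\mu$ of a leaf consists of the relative order of the abscissae of
its ports and corners, the relative order of their ordinates, and the pairing of
the ports into named strands. It takes $O(t\log t)$ bits.

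A \emph{filling} joins each pair of ports by an $x$-monotone curve through the
interior of the leaf, so that any two curves have at most one common point and
cross there. Two curves then cross if and only if their ports alternate around the
boundary. We identify two fillings if they give the same order of crossings, ties
included, along every strand.

Two leaves with the same pattern differ by increasing changes of the two
coordinates. The number $F(\mu)$ of fillings therefore depends only on $\mu$.
Counting the possible orders gives $F(\mu)\le2^{O(t^2\log t)}$. For simple inputs,
we admit only fillings without three concurrent curves.

\begin{lemma}\label{lem:product}
The product of $F(\mu)$ over all leaves is at most $N(n)$. In the simple case it
is at most $B(n)$.
\end{lemma}

\begin{proof}
Choose a filling in every leaf and join the curves at the ports. The result
consists of $n$ $x$-monotone curves. The pairs of strands that cross are the same
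as in $W$, so any two curves cross exactly once and have no other common point. We
thus get an arrangement, and it is simple if all the fillings are. Two different
choices disagree on the order of two crossings along some strand, hence along some
curve. They therefore give different order types.
\end{proof}

\paragraph*{Degeneracies}
A vertex with many curves may have its crossings spread over several leaves. The
\emph{box} of a vertex is the smallest axis-parallel rectangle containing the
segments of its swaps. Boxes have disjoint $x$-ranges, and a box meets only the
wires of its vertex. Call a vertex \emph{split} if no leaf contains its box. In the
box of every other vertex, redraw the wires as segments through the center. The
resulting arrangement $W'$ has the same ports as $W$ and induces a filling of each
leaf.

\begin{lemma}\label{lem:split}
In each leaf there are $O(t^{3/2})$ pairs $(\beta,v)$ such that $v$ is a split
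vertex with a crossing on the strand $\beta$.
\end{lemma}

\begin{proof}
Consider the boxes of split vertices that meet the leaf. At most two extend beyond
its $x$-range. Each of the others extends across its top or bottom side. Since the
lowest wire of a box climbs to its highest track, such a box contains a port. So
$O(t)$ split vertices are involved.

Two strands of different wires share at most one vertex. The same holds for two
strands of one wire, because the crossings of a vertex are consecutive along the
wire. If $k_v$ strands are paired with $v$, we therefore have
$\sum_v\binom{k_v}2\le\binom{2t}2$. The Cauchy--Schwarz inequality gives
$\sum_vk_v=O(t^{3/2})$.
\end{proof}

\paragraph*{Encoding}
The record of a leaf starts with its own length, in $O(\log t)$ bits. It then lists
\begin{enumerate}
\item the pattern $\mu$;
\item the index of the filling induced by $W'$ among all fillings of $\mu$, in
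$\lceil\log F(\mu)\rceil$ bits;
\item for each pair $(\beta,v)$ of Lemma~\ref{lem:split}, the local names of
$\beta$ and of the first and last strands that cross $\beta$ as part of $v$.
\end{enumerate}
The first two items give the order of the crossings along each strand in $W'$. The
third says which runs of crossings must be merged to restore the original vertices.
Now $A[\alpha,\beta]$ is the number of vertices with a crossing on $\beta$ that
precede the vertex of $\alpha\cap\beta$. So the record determines the answer table.
We add one global table that maps each record to its answer table.

\paragraph*{Space Complexity}
A record has $O(t^2\log t)=o(\log n)$ bits, so the global table has $n^{o(1)}$ bits.
By Lemmas~\ref{lem:hier}, \ref{lem:product}, and~\ref{lem:split}, the total length is
at most
\[
\log N(n)+O\Bigl(\frac{n^2}{t^2}\,t^{3/2}\log t+\frac{n^2}{t^{1/13}}+n\log n\Bigr)
=\log N(n)+O\Bigl(\frac{n^2}{(\log n)^{1/39}}\Bigr).
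\]
In the simple case, $B(n)$ replaces $N(n)$.

\paragraph*{Correctness and Query Complexity}
A query reaches a leaf in $O(\log\log n)$ time. The record fits in a word, and one
access to the global table gives $A[\alpha,\beta]$. Adding $\base(\beta)$ gives the
rank.

\paragraph*{Preprocessing Time}
One pass over $W$ hands each leaf its crossings in left-to-right order, grouped by
vertex and with the split vertices flagged. Written with local names and together
with $\mu$, this description has $O(t^2\log t)$ bits and determines the record. We
compute the record once for each distinct description. To list the fillings of
$\mu$, we try all sweeps. A sweep is a sequence of $O(t^2)$ events, each of which is
the start of a strand, the end of a strand, or the reversal of a block. All of this
takes $O(n^2)+2^{O(t^2\log t)}=O(n^2)$ time, which completes the proof of
Theorem~\ref{thm:succinct}.

\section{Realizable and Higher-Dimensional Encodings}\label{sec:real}

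Fix $d\ge2$. We prove three more results.

\begin{theorem}\label{thm:abstract-d}
Abstract chirotopes of rank $d+1$ have an $(O(n^d),O(\log\log n))$-encoding.
\end{theorem}

\begin{theorem}\label{thm:real}
Realizable chirotopes of rank $d+1$ have an
$\bigl(O\bigl(\frac{n^d(\log\log n)^d}{\log^{d-1}n}\bigr),O(\log\log n)\bigr)$-encoding.
\end{theorem}

\begin{theorem}\label{thm:pre-d}
In the real-RAM model, the encoding of Theorem~\ref{thm:real} can be computed
deterministically in $O(n^2)$ time for any $n$ points in the plane, and in $O(n^d)$
time for $n$ points in general position in $\mathbb{R}^d$.
\end{theorem}

Theorem~\ref{thm:abstract-d} follows by contraction. Fixing the first $d-2$ arguments
of a chirotope leaves either the zero map or a chirotope of rank three, and we apply
Theorem~\ref{thm:tradeoff} to each of these $n^{d-2}$ maps. The length is optimal up
to a constant factor, since there are $2^{\Theta(n^d)}$ chirotopes of rank
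$d+1$~\cite[Section~7.4]{BLSWZ}.

For Theorem~\ref{thm:real}, the overhead in Lemma~\ref{lem:hier} is too large when
leaves have fewer than $\log n$ strands. We therefore use that lemma only to reach a
region with polylogarithmically many hyperplanes, and we use realizability from there
on. The tool is the sign-pattern bound~\cite{Wa68,PR93}: $M$ polynomials of degree at
most $D$ in $k\le M$ real variables take at most $(O(DM/k))^k$ sign vectors in
$\{-,0,+\}^M$. In particular,
\begin{equation}\label{eq:warren}
\text{$t^{O(1)}$ polynomials of bounded degree in $O(t)$ variables take
$2^{O(t\log t)}$ sign vectors.}
\end{equation}

\paragraph*{Degeneracies}
Let $v_1,\dots,v_n\in\mathbb{R}^{d+1}$ realize $\chi$. We write a query as $(I,j)$,
where $I$ is a $d$-tuple, and we may assume that its indices are distinct. After a
linear map of positive determinant, the last basis vector lies in no proper subspace
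spanned by some of the $v_i$. Let $\chi'(I)$ be the sign of the minor formed by the
first $d$ coordinates of the vectors of $I$. It vanishes exactly when these vectors
are dependent, and in that case $\chi(I,j)=0$.

We store $\chi'$ in $O(n^{d-1}\log n)$ bits with constant query time. Indeed, fixing
$d-2$ of its arguments leaves the zero map or the chirotope of vectors in a plane,
which is described by one sign and one angular rank per vector.

If $\chi'(I)\ne0$ and $\chi(I,j)=0$, the matrix of the query has rank exactly $d$, so
the determinant has nonzero gradient there. Take generic vectors $u_i$ and a small
$\varepsilon>0$, and let $\chi^\pm$ be the chirotope of the vectors
$v_i\pm\varepsilon u_i$. On such a query, $\chi^+$ and $\chi^-$ have opposite signs.
Wherever $\chi$ is nonzero, both agree with it. So it suffices to encode $\chi^+$ and
$\chi^-$.

We may thus assume that neither $\chi$ nor $\chi'$ vanishes on distinct indices. Put
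$H_i=\{x\in\mathbb{R}^d:\langle v_i,(x,1)\rangle=0\}$. The hyperplanes of any
$d$-tuple $I$ meet in a single \emph{vertex} $p_I$, and no $d+1$ hyperplanes have a
common point. A column operation shows that
\begin{equation}\label{eq:side}
\chi(I,j)=\chi'(I)\cdot\sign\langle v_j,(p_I,1)\rangle .
\end{equation}

\paragraph*{Hierarchical Cuttings}
Let $t=\lfloor\delta\log n/\log\log n\rfloor$ for a small constant $\delta>0$. Our
target length is $O(S)$, where
\[
S=(n/t)^d\log n=\Theta\bigl(n^d(\log\log n)^d/\log^{d-1}n\bigr).
\]
By a theorem of Chazelle~\cite{Ch93}, there are a constant $\rho>1$ and subdivisions
$\Xi_0,\dots,\Xi_E$ of $\mathbb{R}^d$ into possibly unbounded simplices, with
$E=\lceil\log_\rho(n/t)\rceil$, that have the following properties. We number the
levels from fine to coarse, so that $\Xi_E=\{\mathbb{R}^d\}$.
\begin{itemize}
\item Each simplex of $\Xi_{e+1}$ is the union of $O(1)$ simplices of $\Xi_e$.
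\item $\Xi_e$ has $O((n/(t\rho^e))^d)$ simplices.
\item The interior of each simplex of $\Xi_e$ meets at most $t\rho^e$ hyperplanes.
\end{itemize}
These subdivisions can be computed in $O(n(n/t)^{d-1})$ time.

We take the simplices to be closed. A hyperplane that meets a simplex but not its
interior contains one of its faces, and each face lies in at most $d$ hyperplanes. So
a closed simplex of level $e$ meets $O(t\rho^e)$ hyperplanes. It gives them local
names.

Put $T=\lceil\log^{13d}n\rceil$, and let $e^*$ be the first level with
$t\rho^{e^*}\ge T\log^dn$. Then $e^*=\Theta(\log\log n)$. We \emph{keep} the levels
$0,1,\dots,e^*$, and after that the levels obtained by iterating
$e\mapsto\min\{E,\lceil3e/2\rceil\}$. There are $O(\log\log n)$ kept levels.

\begin{lemma}\label{lem:names}
With $O(S)$ bits we can answer the following in $O(\log\log n)$ time. Given a simplex
$\sigma$ of a kept level and an index $j$, return the local name of $H_j$ if it meets
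$\sigma$, and otherwise the side of $H_j$ that contains $\sigma$.
\end{lemma}

\begin{proof}
Each simplex of a kept level $e<E$ stores a pointer to its ancestor at the next kept
level. It also stores the answers for all hyperplanes that meet this ancestor, indexed
by their local names there. A query walks up to the root and back down, translating the
name of $H_j$ until it reaches $\sigma$ or a simplex that $H_j$ misses. The next kept
level after $e$ is at most $3e/2+1$, and $t\log t=O(\log n)$. So level $e$ takes
\[
O\Bigl(\bigl(\tfrac{n}{t\rho^e}\bigr)^d\bigl(\log n+t\rho^{3e/2}\log(t\rho^e)\bigr)\Bigr)
=O\bigl(S\,(1+e)\rho^{-e/2}\bigr)
\]
bits, where we used $d\ge2$. These bounds sum to $O(S)$.
\end{proof}

\paragraph*{Intersection Location}
We locate $p_I$ first at level $e^*$ and then at level $0$.

\begin{lemma}\label{lem:coarse}
With $O(S)$ bits we can find, given $I$, a simplex of $\Xi_{e^*}$ containing $p_I$ in
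$O(\log\log n)$ time.
\end{lemma}

\begin{proof}
The first $d-2$ hyperplanes of $I$ meet in a plane $\Pi$, which is all of
$\mathbb{R}^2$ if $d=2$. The other hyperplanes form a simple line arrangement in $\Pi$,
and $p_I$ is one of its vertices. For each of the $O(n^{d-2})$ planes, we build the
hierarchy of Lemma~\ref{lem:hier} with parameter $T$ and store the numbering of its
wires. This takes $O(n^d/T^{1/13})=O(n^d/\log^dn)$ bits. The leaves of all these
hierarchies have $O(n^d/T)$ strands in total.

The crossings on a leaf strand $\beta$ correspond to consecutive vertices along a line
of $\Pi$. If there are any, we store in the record of the leaf a pointer to a simplex
$\sigma(\beta)\in\Xi_{e^*}$ that contains the first of them. If $\sigma(\beta)$ also
contains the last, then by convexity it contains them all. Otherwise we call $\beta$
\emph{bad}. A bad strand points to an array in the record, indexed by the at most $2T$
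strands of the leaf, that gives a containing simplex for each vertex of $\beta$. A record
has $O(T^2\log n)=O(T^3)$ bits, and one application of Lemma~\ref{lem:hier} answers the
query.

It remains to count the bad strands. Let $M=t\rho^{e^*}$. If $\beta$ is bad,
$\sigma(\beta)$ meets the line of $\beta$ in an interval that ends at or after the first
vertex of $\beta$ and before the last. Different leaf strands of one line span disjoint
intervals. So $\beta$ is determined by $\Pi$, the line, and $\sigma(\beta)$. The plane
and the line are specified by $d-1$ hyperplanes, all of which meet $\sigma(\beta)$. Hence
there are $O((n/M)^dM^{d-1})=O(n^d/M)$ bad strands. The records take
\[
O\Bigl(\frac{n^d}T\log n+\frac{n^d}M\,T\log n\Bigr)=O\Bigl(\frac{n^d}{\log^{d-1}n}\Bigr)=O(S)
\]
bits in total.
\end{proof}

\begin{lemma}\label{lem:fine}
With $O(S)$ bits we can find, given $I$, a simplex of $\Xi_0$ containing $p_I$ in
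$O(\log\log n)$ time.
\end{lemma}

\begin{proof}
Choose $\kappa=\Theta(\log t)$ so that a simplex has at most $t$ descendants $\kappa$
levels below it. We start from the simplex given by Lemma~\ref{lem:coarse} and reach
level $0$ in $\lceil e^*/\kappa\rceil=O(1)$ jumps of at most $\kappa$ levels.

Let $\sigma$ be a simplex of a level $e$ at which a jump starts. It stores pointers to
its at most $t$ descendants at the level where the jump ends. Divide the hyperplanes
meeting $\sigma$ into $O(\rho^e)$ groups of at most $t$ consecutive local names. For each
$d$-tuple of groups, form a \emph{jump table} with $t^d$ entries, indexed by a choice of
one hyperplane from each group. The entry is the position in the list of the first
descendant that contains their vertex. It is blank if the choice defines no vertex in
$\sigma$. Over the whole level there are $O((n/(t\rho^e))^d\rho^{de})=O((n/t)^d)$ tuples
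of groups.

Few of these tables are distinct. A table depends on at most $dt$ input hyperplanes and
on the $O(t)$ facet inequalities of the descendants, hence on $O(t)$ real numbers. As
in~\eqref{eq:side}, the signs of two determinants tell whether a vertex satisfies a facet
inequality. There are $2^{O(t)}$ choices for the sizes of the groups and the numbers of
descendants and facets. For each choice, \eqref{eq:warren} leaves $2^{O(t\log t)}$
possible tables. For small $\delta$, this is at most $\sqrt n$ tables in all. We store
each table that occurs once, and one $O(\log n)$-bit pointer per tuple of groups. The
total is $O(S)$ bits.

If $\sigma$ contains $p_I$, it meets all hyperplanes of $I$. Lemma~\ref{lem:names} gives
their local names, and one table access completes the jump.
\end{proof}

\paragraph*{Encoding and Space Complexity}
We store $\chi'$ and the structures of Lemmas~\ref{lem:names}--\ref{lem:fine}. In
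addition, each simplex of $\Xi_0$ points to a table of the values of $\chi$ on its $O(t)$
hyperplanes, indexed by local names. By~\eqref{eq:warren}, at most $\sqrt n$ of these
tables are distinct when $\delta$ is small, and we store each once. The total length is
$O(S)$.

\paragraph*{Correctness and Query Complexity}
Given $(I,j)$, we find a simplex $\sigma\in\Xi_0$ containing $p_I$ by
Lemma~\ref{lem:fine}, and we apply Lemma~\ref{lem:names} to $\sigma$ and each of the $d+1$
indices. If $H_j$ misses $\sigma$, we learn on which side of it $p_I$ lies,
and~\eqref{eq:side} gives the answer. Otherwise all $d+1$ hyperplanes have local names, and
the answer is in the table of $\sigma$. There are $O(1)$ steps, each taking
$O(\log\log n)$ time. This proves Theorem~\ref{thm:real}.

\paragraph*{Preprocessing Time}
It remains to bound the construction time.

\begin{proof}[Proof of Theorem~\ref{thm:pre-d}]
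In the plane, we remove duplicate points and shear so that the abscissae $x_i$ are
distinct. We use the explicit perturbation $(1,x_i,y_i\pm\varepsilon x_i^2)$, which changes
each determinant by $\pm\varepsilon$ times a nonzero Vandermonde determinant. It changes the
slope of the pair $a,b$ by $\pm\varepsilon(x_a+x_b)$. A valid $\varepsilon$ is therefore
obtained from the smallest nonzero gap between consecutive slopes around a point, and the
dual arrangement gives this gap in $O(n^2)$ time.

Points in general position need no perturbation. For the initial linear map, we need a vector
outside the $O(n^d)$ hyperplanes spanned by the $v_i$. We take $(1,\tau,\dots,\tau^d)$, with
$\tau$ larger than Cauchy's root bound for each of the corresponding polynomials. The
structure for $\chi'$ is built by sorting.

We then compute the cuttings and, from the top down, the hyperplanes that meet each closed
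simplex. The arrays of Lemma~\ref{lem:names} take constant time per entry. At level $e^*$ and
at the $O(1)$ levels where jumps end, each simplex enumerates the $d$-tuples of its hyperplanes
and tests whether it contains their vertex. This takes $O(n^d)$ time per level. It fills the
jump tables and gives a containing simplex of $\Xi_{e^*}$ for every vertex. Each hierarchy of
Lemma~\ref{lem:coarse}, with its records, then takes $O(n^2)$ time by the proof of
Theorem~\ref{thm:pre}. Equal jump tables are detected by radix sort in $O(n^d)$ time.

Finally, we must avoid writing a table of size $\Theta(t^{d+1})$ for every simplex of $\Xi_0$.
For the $O(t)$ hyperplanes of such a simplex, we list the values of $\chi'$ and, along the line
defined by each $(d-1)$-tuple $J$, the ranks of the other hyperplanes. We direct this line so
that $\langle v_i,(x,1)\rangle$ increases along it exactly when $\chi'(J,i)>0$. The list is
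obtained from $O(t^{d-2})$ planar arrangements in $O(t^d)$ time, and by~\eqref{eq:side} it
determines the table. Conversely, it is determined by the local values of $\chi$ and $\chi'$,
so by~\eqref{eq:warren} at most $\sqrt n$ lists are distinct for small $\delta$. We radix sort
the lists and build one table for each distinct list.
\end{proof}

\section{Conclusion}

An abstract order type can be stored at its information-theoretic length, up to lower-order
terms, and still be queried in $O(\log\log n)$ time. We leave two questions open.

The first is whether $O(n^2)$ bits allow constant query time. For every fixed
$\varepsilon>0$, Theorem~\ref{thm:tradeoff} gives constant query time with
$\varepsilon n^2\log n+O(n^2)$ bits. We have neither removed the logarithmic factor nor proved
a superconstant lower bound on the query time.

The second is whether realizable order types have encodings of length
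$O(n^{2-\varepsilon})$ with polylogarithmic query time. Our construction, like that
of~\cite{CCILO}, saves space only through tables for configurations of about
$\log n/\log\log n$ elements, so its savings are polylogarithmic.

\end{document}
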